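\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Shadowing for noncommuting endomorphisms]{Shadowing for noncommuting families of endomorphisms of group shifts and totally disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

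\begin{abstract}
Let $\Gamma$ be a polycyclic-by-finite group, a finitely generated commutative monoid or, more generally, a finitely generated monoid carrying a suitable well-order.
We show that every action of $\Gamma$ by continuous endomorphisms on a totally disconnected locally compact group, or on a group shift with Artinian alphabet, has the shadowing property.
For cellular automata over a finitely generated commutative universe, the shadowing is Lipschitz.
Over finite alphabets we determine exactly which finitely generated monoids $\Gamma$ always have shadowing: they are those for which $\F_p[\Gamma]$ is right Noetherian for every prime $p$.
\end{abstract}
\maketitle

\section{Introduction}

A pseudo-orbit is a trajectory in which a small error is tolerated at each step. A dynamical system has the shadowing property if its sufficiently accurate pseudo-orbits stay uniformly close to true orbits. The property comes from the hyperbolic theory of Anosov \cite{anosov} and Bowen \cite{bowen}. Among subshifts over a finite alphabet it characterizes those of finite type, as shown by Walters \cite{walters} for $\Z$ and by Chung and Lee \cite{chung-lee} for finitely generated groups.

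For endomorphisms of totally disconnected groups, no hyperbolicity assumption is needed. Aoki \cite{aoki} proved shadowing for every automorphism of a compact metrizable totally disconnected group. Phung \cite[Theorems~8.1 and~8.3]{phung-shadow} proved it for every finitely generated commutative monoid of admissible cellular automata of an admissible group subshift, where the alphabet may be an Artinian group or module, an algebraic group or a compact Lie group. He later treated commutative monoids of linear non-uniform cellular automata \cite[Theorem~14.3]{phung-nuca}. Recently, Peng \cite[Theorem~3.2]{peng} used Willis' tidy subgroups to prove shadowing for a single continuous endomorphism of any totally disconnected locally compact group.

In all these results the acting monoid is commutative. Our main result (Theorem~\ref{t:main}) contains each of them and requires neither commutativity nor shift-equivariance. It concerns \emph{Dickson monoids} (Definition~\ref{d:dickson}), and it has the following concrete consequence.

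\begin{corollary}\label{c:intro}
Let $\Gamma$ be a polycyclic-by-finite group, a finitely generated commutative monoid, or a direct product of these. The following actions of $\Gamma$ have the shadowing property:
\begin{enumerate}[\rm (i)]
\item every action by continuous endomorphisms on a totally disconnected locally compact group;
\item every action by continuous group (resp. module) endomorphisms on a closed subgroup (resp. submodule) of $A^G$, where $G$ is a set and $A$ is an Artinian group (resp. module);
\item every action by admissible endomorphisms, in particular by admissible cellular automata, on an admissible group subshift.
\end{enumerate}
\end{corollary}

To our knowledge, (i) is new already for $\Gamma=\Z^2$. For an example of (iii), take nonzero $f,h\in\Q[t^{\pm1}]$. The elementary matrices $1+fE_{12}$ and $1+hE_{23}$ generate a Heisenberg group of linear cellular automata of $(\Q^3)^\Z$, and its action has the shadowing property.

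For finite alphabets we find the exact condition that replaces commutativity in Phung's theorem.

\begin{theorem}\label{t:char}
For a finitely generated monoid $\Gamma$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item every action of $\Gamma$ by continuous endomorphisms on a profinite group has the shadowing property;
\item for every countable monoid $G$ and finite group $A$, every faithful action of $\Gamma$ by group cellular automata on a group subshift of $A^G$ has the shadowing property;
\item for every finite group $A$, every group subshift of $A^\Gamma$ is of finite type;
\item the monoid algebra $\F_p[\Gamma]$ is right Noetherian for every prime $p$.
\end{enumerate}
\end{theorem}

It follows that, among finitely generated linear or elementary amenable groups, Corollary~\ref{c:intro} holds for the polycyclic-by-finite ones and for no others (Corollary~\ref{c:sharp}). The analogue of (c)$\iff$(d) for linear subshifts over groups is due to Ceccherini-Silberstein, Coornaert and Phung \cite[Theorem~1.3]{ccp}; the additional difficulty here comes from nonabelian alphabets. Salo \cite{salo} left open the characterization of the groups satisfying (c). Theorem~\ref{t:char} gives one in ring-theoretic terms. It does not decide whether all such groups are polycyclic-by-finite, and we do not know whether (d) is enough for noncompact groups in Corollary~\ref{c:intro}.

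Our third result is quantitative, and to our knowledge it is new even for one cellular automaton. The proof in \cite{phung-shadow} gives no rate relating the accuracy of a pseudo-orbit to that of its shadow. Over a commutative universe such as $\Z^d$ or $\N^d$, we show that a margin of bounded width is all that is lost.

\begin{theorem}\label{t:lipschitz}
Let $G$ be a commutative monoid with a finite generating set, and let $B_n\subset G$ be the set of products of at most $n$ generators. Let $\Gamma$ be a Dickson monoid with finite generating set $S$, acting by admissible cellular automata on an admissible group subshift $\Sigma\subset A^G$. There exists $C\in\N$ such that the following holds for all $n\in\N$. If a family $(x_\gamma)_{\gamma\in\Gamma}$ in $\Sigma$ satisfies
\[
s(x_\gamma)\vert_{B_{n+C}}=x_{s\gamma}\vert_{B_{n+C}}\qquad(s\in S,\ \gamma\in\Gamma),
\]
then some $y\in\Sigma$ satisfies $\gamma(y)\vert_{B_n}=x_\gamma\vert_{B_n}$ for all $\gamma\in\Gamma$.
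\end{theorem}

For the Hamming metric defined by the balls $B_n$, this is Lipschitz shadowing: errors of size at most $\delta$ are shadowed within $2^C\delta$.

The method of \cite{phung-shadow} shows that K\r{u}rka's column factors \cite{kurka} are group shifts and then applies a finite type theorem. Over polycyclic-by-finite groups such theorems are due to Kitchens and Schmidt \cite{kitchens-schmidt}, \cite[Theorem~4.2]{schmidt} and to Phung \cite{phung-finite}, and the profinite case of Corollary~\ref{c:intro} can be reached in that way. For a locally compact group $X$, however, the column alphabet $X/U$ is in general neither finite nor a group. We instead construct the shadowing point along a well-order of $\Gamma$. The possible corrections at each step form a set modelled on the follower groups of Kitchens \cite{kitchens}, and finitely many of these sets control all the others. This is the leading term argument from the theory of Gr\"obner bases. Our pairing of a well-order with a well-quasi-order is taken from Cohen \cite{cohen} and Aschenbrenner and Hillar \cite{aschenbrenner-hillar}; see also Sam and Snowden \cite{sam-snowden}. Related constructions are Reinert's Gr\"obner bases in monoid rings \cite{reinert} and Dong's standard bases for shift-stable groups \cite{dong}.

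The paper is organized as follows. Section~\ref{s:pre} recalls admissible group subshifts. Section~\ref{s:shadow} defines shadowing and locally Artinian actions, and Section~\ref{s:dickson} introduces Dickson monoids. The key finiteness statement is proved in Section~\ref{s:windows}. Section~\ref{s:markov} derives the descending chain condition for group shifts from the Noetherian property. The main results are proved in Section~\ref{s:main}, and Section~\ref{s:counter} shows that their hypotheses cannot simply be dropped.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}
We write $\N=\{0,1,\dots\}$. Topological groups are Hausdorff and monoids act on the left. A group or module is \emph{Artinian} if its subgroups, resp. submodules, satisfy the descending chain condition. This property passes to finite products. The set $A^G$ carries the prodiscrete topology, and $Y_E\coloneqq\{y\vert_E\colon y\in Y\}$ for $Y\subset A^G$ and $E\subset G$.

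If a monoid $\Gamma$ acts by endomorphisms on a group $X$, then for a subgroup $U\subset X$ and a subset $F\subset\Gamma$ we define the subgroup
\[
U[F]\coloneqq\{x\in X\colon \gamma(x)\in U\text{ for all }\gamma\in F\}.
\]
For $S\subset\Gamma$, let $S^{(k)}$ be the set of products of at most $k$ elements of $S$, including the empty product $1$.

\subsection{Subshifts and cellular automata}
A monoid $G$ acts on $A^G$ by $(g\star x)(h)\coloneqq x(hg)$. When $A$ is a group, a \emph{group subshift} is a closed $G$-invariant subgroup $\Sigma\subset A^G$. It is of \emph{finite type} if for some finite $D\subset G$ it equals
\[
\Sigma(A^G;D,\Sigma_D)\coloneqq\{x\in A^G\colon (g\star x)\vert_D\in\Sigma_D\text{ for all }g\in G\}.
\]
A map $\tau\colon\Sigma\to\Sigma$ is a \emph{group cellular automaton} if there are a finite \emph{memory set} $M\subset G$ and a homomorphism $\mu\colon\Sigma_M\to A$ with $\tau(x)(g)=\mu((g\star x)\vert_M)$ for all $x$ and $g$. Such a map commutes with the shifts.

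\subsection{Admissible group subshifts}
Following \cite{phung-finite,phung-shadow}, an \emph{admissible Artinian group structure} on a group $A$ specifies, for each finite nonempty set $E$, a family of \emph{admissible} subgroups of $A^E$. These families satisfy the descending chain condition. They are stable under finite intersections, and under images and preimages by the projections $A^E\to A^{E'}$ induced by injections $E'\to E$. The subgroups $\{1\}$ and $A$ of $A$, and the diagonal of $A^2$, are admissible. (The condition on the diagonal is implicit in \cite{phung-shadow}, where projections are used as admissible homomorphisms.) The standard examples are all subgroups for an Artinian group, submodules for an Artinian module, algebraic subgroups for an algebraic group over an algebraically closed field, and closed subgroups for a compact Lie group.

A group subshift $\Sigma\subset A^G$ is \emph{admissible} if $\Sigma_E$ is admissible for all finite nonempty $E\subset G$. A group cellular automaton of $\Sigma$ is \emph{admissible} if $\mu$ can be chosen with admissible graph in $A^M\times A$. This covers the automata of both main theorems of \cite{phung-shadow}.

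More generally, we call an endomorphism $\tau$ of $\Sigma$ \emph{admissible} if for each $g\in G$ there is a finite $M_g\subset G$ such that $\tau(x)(g)$ depends only on $x\vert_{M_g}$ and
\[
\{(x\vert_{M_g},\tau(x)(g))\colon x\in\Sigma\}\subset A^{M_g}\times A
\]
is admissible. Such a map is continuous. Shifts are admissible endomorphisms because the diagonal is admissible. So are admissible cellular automata: with $M_g=Mg$, the displayed group is a projection of the admissible group of triples $(u,v,a)\in\Sigma_{Mg}\times\Sigma_M\times A$ such that $\mu(v)=a$ and $v(m)=u(mg)$ for all $m\in M$.

\section{Shadowing property and locally Artinian actions}\label{s:shadow}

Throughout this section, $X$ is a topological group whose open subgroups form a neighbourhood base at the identity, and a monoid $\Gamma$ acts on $X$ by continuous endomorphisms.

\begin{definition}
Let $S$ be a finite generating set of $\Gamma$ and let $U,V\subset X$ be open subgroups. A family $(x_\gamma)_{\gamma\in\Gamma}$ in $X$ is an \emph{$(S,V)$-pseudo-orbit} if $x_{s\gamma}\in s(x_\gamma)V$ for all $s\in S$ and $\gamma\in\Gamma$. It is \emph{$U$-shadowed} by $y\in X$ if $\gamma(y)\in x_\gamma U$ for all $\gamma\in\Gamma$. The action has the \emph{shadowing property} if for all $S$ and $U$ there exists $V$ such that every $(S,V)$-pseudo-orbit is $U$-shadowed by some point.
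\end{definition}

This is shadowing for the left uniformity, as in \cite{peng}. For a group subshift over a countable monoid it is the property studied in \cite{phung-shadow}, since the balls of a Hamming metric are the left cosets of a base of open subgroups.

\begin{lemma}\label{l:local}
If $V\subset U[S^{(k)}]$, then every $(S,V)$-pseudo-orbit satisfies $c(x_\gamma)\in x_{c\gamma}U$ for all $c\in S^{(k)}$ and $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Write $c=s_j\cdots s_1$ with $j\le k$, and put $y_i\coloneqq(s_j\cdots s_{i+1})(x_{s_i\cdots s_1\gamma})$ for $0\le i\le j$. Then $y_i\in y_{i-1}\,(s_j\cdots s_{i+1})(V)\subset y_{i-1}U$ for $i\geq1$. Hence $y_0=c(x_\gamma)$ and $y_j=x_{c\gamma}$ lie in the same left coset of $U$.
\end{proof}

\begin{definition}\label{d:artinian}
The action is \emph{locally Artinian} if there are a base $\UU$ of open subgroups, stable under finite intersections and under preimages by elements of $\Gamma$, and a member $W\in\UU$ such that:
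\begin{enumerate}[\rm ({A}1)]
\item $W$ is complete for the left uniformity;
\item if $V\in\UU$ and $H_0\supset H_1\supset\cdots$ are subgroups of $W$, each of the form $\gamma(U)$ with $\gamma\in\Gamma$ and $U\in\UU$, then the sequence of sets $H_nV$ stabilizes.
\end{enumerate}
\end{definition}

No subgroup is required to be normal, so $H_nV$ is merely a union of left cosets of $V$.

\begin{proposition}\label{p:examples}
The action is locally Artinian in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $X$ is totally disconnected and locally compact;
\item $X$ is a closed subgroup of a product of discrete Artinian groups;
\item $X$ is a module with a base of open submodules, $\Gamma$ acts linearly, and $X$ has a complete open submodule $W$ such that $W/V$ is Artinian for all open submodules $V\subset W$;
\item $X=\Sigma$ is an admissible group subshift and $\Gamma$ is generated by elements acting as admissible endomorphisms.
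\end{enumerate}
\end{proposition}

Case (iii) includes the closed submodules of $A^G$ for an Artinian module $A$, as well as $K((t))^n$ for any field $K$.

\begin{proof}
(i) Let $\UU$ consist of all open subgroups. By van Dantzig's theorem it is a base and contains a compact group $W$. Each $H_nV$ is a union of some of the finitely many left cosets of $V$ that meet $W$, so (A2) holds.

(ii) Let $\UU$ consist of all open subgroups and let $W=X$. Each $V\in\UU$ contains the kernel $K$ of the projection to finitely many factors. As $X/K$ is Artinian, $H_nK$ stabilizes, and so does $H_nV=H_nKV$.

(iii) Let $\UU$ consist of all open submodules. The submodules $H_n+(V\cap W)$ stabilize, hence so do the $H_n+V$.

(iv) Let $\UU$ consist of the groups $Z(E,P)\coloneqq\{x\in\Sigma\colon x\vert_E\in P\}$ with $E\subset G$ finite and nonempty and $P\subset A^E$ admissible. This is a base stable under finite intersections. It contains $W\coloneqq\Sigma$, which is complete because it is closed in $A^G$.

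Call a subgroup $H\subset\Sigma$ \emph{good} if all its restrictions to finite nonempty sets are admissible. Each $Z(E,P)$ is good, since its restriction to $E'$ is a projection of $\{u\in\Sigma_{E\cup E'}\colon u\vert_E\in P\}$. Let $\tau$ be an admissible endomorphism, let $E$ be finite and nonempty, and put $M\coloneqq\bigcup_{g\in E}M_g$. The graph
\[
R\coloneqq\{(x\vert_M,\tau(x)\vert_E)\colon x\in\Sigma\}
\]
is admissible, being the intersection of $\Sigma_M\times A^E$ with preimages of the graphs of the coordinates of $\tau$. We have $\tau^{-1}(Z(E,P))=Z(M,P')$, where $P'$ is the first projection of $R\cap(A^M\times P)$. If $H$ is good, then $\tau(H)_E$ is the second projection of $R\cap(H_M\times A^E)$, so $\tau(H)$ is good.

By induction on word length, $\UU$ is stable under preimages by $\Gamma$, and the groups $H_n$ in (A2) are good. Each $V\in\UU$ contains some $K=Z(E,\{1\})$. The admissible groups $(H_n)_E$ stabilize, and therefore so do $H_nK$ and $H_nV$.
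\end{proof}

The next lemma is the usual linear compactness argument, adapted to Definition~\ref{d:artinian}.

\begin{lemma}\label{l:compact}
Suppose that the action is locally Artinian. Let $\CC$ be a family of left cosets of members of $\UU$ with the finite intersection property. If some $C_*\in\CC$ is a coset of a subgroup of $W$, then $\bigcap\CC\neq\varnothing$.
\end{lemma}

\begin{proof}
After a left translation, $C_*\subset W$. By Zorn's lemma we may assume that $\CC$ is maximal among the families of left cosets of members of $\UU$ with the finite intersection property. It is then stable under finite intersections.

Fix $V\in\UU$. We claim that there is a least set among the $CV$ with $C\in\CC$ and $C\subset C_*$. If not, we find $C_*\supset C_0\supset C_1\supset\cdots$ in $\CC$ with $C_nV$ strictly decreasing. Write $C_n=y_nH_n$, so that the $H_n\in\UU$ form a descending sequence in $W$. Since also $C_n=y_{n+1}H_n$, the sets $H_nV$ decrease strictly, contrary to (A2).

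Let $C'V$ be the least set and choose $z\in C'$. For every $C\in\CC$ we have $z\in(C\cap C_*)V$, so $zV$ meets $C$. By maximality, $zV\in\CC$. As $V$ was arbitrary, the sets $C\cap C_*$ form a Cauchy filter base in $W$. It converges by (A1), and its limit lies in every $C\in\CC$ because these cosets are closed.
\end{proof}

\section{Dickson monoids}\label{s:dickson}

Let $\prec$ be a well-order on a monoid $\Gamma$. We say that $g\in\Gamma$ \emph{carries} $a$ to $b$ if
\[
ag=b\qquad\text{and}\qquad cg\prec b\ \text{ for all }c\prec a,
\]
and we write $a\sqsubseteq b$ when such an element $g$ exists. The relation $\sqsubseteq$ is reflexive and transitive. It is a version of the symmetric cancellation ordering of \cite{aschenbrenner-hillar}.

\begin{definition}\label{d:dickson}
A \emph{Dickson order} on $\Gamma$ is a well-order with least element $1$ such that every sequence in $\Gamma$ has a subsequence $a_0\sqsubseteq a_1\sqsubseteq\cdots$. A monoid admitting a Dickson order is a \emph{Dickson monoid}.
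\end{definition}

The order need not be invariant under multiplication. This is what allows infinite groups.

\begin{lemma}\label{l:quotient}
Let $\pi\colon\Gamma\to Q$ be a surjective morphism, where $\Gamma$ has a Dickson order. Let $m(q)$ be the least element of $\pi^{-1}(q)$. Then $q\prec q'\iff m(q)\prec m(q')$ defines a Dickson order on $Q$.
\end{lemma}

\begin{proof}
This is a well-order with least element $1$. It suffices to show that if $g$ carries $m(q)$ to $m(q')$, then $\pi(g)$ carries $q$ to $q'$. Clearly $q\pi(g)=q'$. If $c\prec q$, then $m(c\pi(g))\preceq m(c)g\prec m(q')$.
\end{proof}

\begin{lemma}\label{l:extension}
Let $\pi\colon\Gamma\to Q$ be a surjective morphism and let $N\coloneqq\pi^{-1}(1)$. Suppose that there are $t_q\in\pi^{-1}(q)$, with $t_1=1$, such that for all $q,h\in Q$:
\begin{enumerate}[\rm (1)]
\item the map $n\mapsto nt_q$ is a bijection $N\to\pi^{-1}(q)$;
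\item $t_q\,\pi^{-1}(h)=\pi^{-1}(qh)$.
\end{enumerate}
Given Dickson orders on $N$ and $Q$, put $nt_q\prec n't_{q'}$ if $q\prec q'$, or if $q=q'$ and $n\prec n'$. This is a Dickson order on $\Gamma$.
\end{lemma}

\begin{proof}
It is a well-order with least element $1$. Since we may pass to a subsequence twice, it suffices to prove $nt_q\sqsubseteq n't_{q'}$ when some $m\in N$ carries $n$ to $n'$ and some $h\in Q$ carries $q$ to $q'$. By (2) there is $g\in\pi^{-1}(h)$ with $t_qg=mt_{q'}$. Then $nt_qg=n't_{q'}$. Let $c\prec nt_q$. If $\pi(c)\prec q$, then $\pi(cg)=\pi(c)h\prec q'$. Otherwise $c=n''t_q$ with $n''\prec n$, and $cg=n''mt_{q'}$ with $n''m\prec n'$. In both cases $cg\prec n't_{q'}$.
\end{proof}

Conditions (1) and (2) hold for direct products of monoids, for extensions of groups, and for semidirect products $N\rtimes Q$ in which $Q$ acts by automorphisms.

\begin{proposition}\label{p:dickson}
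Finite monoids, finitely generated commutative monoids, polycyclic-by-finite groups, and finite direct products of these are Dickson monoids. A commutative monoid with a given finite generating set has a Dickson order in which every ball $B_n$ is an initial segment.
\end{proposition}

\begin{proof}
On a finite monoid, any total order starting with $1$ works, since every sequence has a constant subsequence.

Order $\N^r$ by the sum of the coordinates, breaking ties lexicographically. This well-order is translation invariant, so $b-a$ carries $a$ to $b$ whenever $a\le b$ coordinatewise. By Dickson's lemma, every sequence in $\N^r$ has a coordinatewise nondecreasing subsequence. Thus we have a Dickson order. A commutative monoid with $r$ generators is a quotient of $\N^r$, and Lemma~\ref{l:quotient} applies. The coordinate sum of $m(q)$ is the word length of $q$, so balls are initial segments.

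In particular, cyclic groups are Dickson monoids. A polycyclic-by-finite group has a finite subnormal series with cyclic or finite factors, so the remaining assertions follow from Lemma~\ref{l:extension}.
\end{proof}

\section{Finitely many windows}\label{s:windows}

The following proposition reduces shadowing to finitely many local tests. Its form for initial segments is what yields the Lipschitz bound.

\begin{proposition}\label{p:windows}
Let $\Gamma$ be a monoid with a Dickson order and a locally Artinian action on $X$. Let $U\in\UU$ with $U\subset W$. There is a finite collection $\TT$ of finite subsets of $\Gamma$ with the following property. Let $I\subset\Gamma$ be a nonempty initial segment, and let $(x_\gamma)_{\gamma\in I}$ be a family in $X$ such that
\begin{equation}\label{e:test}
\parbox{0.82\textwidth}{for all $T\in\TT$ and $g\in\Gamma$ with $Tg\subset I$, there is $z\in X$ with $c(z)\in x_{cg}U$ for all $c\in T$.}
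\end{equation}
Then there is $y\in X$ with $\gamma(y)\in x_\gamma U$ for all $\gamma\in I$.
\end{proposition}

\begin{proof}
We will use (A2) in the following form:
\begin{equation}\label{e:stab}
\text{if $a\in\Gamma$ and $(H_n)$ is as in (A2), then $a(H_n)U$ stabilizes.}
\end{equation}
This holds because $a(H_n)U=a(H_nV)U$ for $V\coloneqq U[\{a\}]\in\UU$.

\smallskip
\emph{Step 1: the sets of corrections.}
For $a\neq1$, let $\FF(a)$ be the collection of finite subsets of $\{c\colon c\prec a\}$ that contain $1$. For $F\in\FF(a)$ we have $U[F]\in\UU$ and $U[F]\subset W$. The set $a(U[F])U$ decreases as $F$ grows. Since $\FF(a)$ is stable under finite unions, \eqref{e:stab} shows that there is a least such set. Choose $F_a\in\FF(a)$ attaining it, so that
\begin{equation}\label{e:least}
L_a\coloneqq a(U[F_a])U\subset a(U[F])U\qquad\text{for all }F\in\FF(a),
\end{equation}
with equality when $F\supset F_a$.

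\smallskip
\emph{Step 2: if $a,b\neq1$ and $a\sqsubseteq b$, then $L_b\subset L_a$.}
For all $F,F'\subset\Gamma$ and $g\in\Gamma$, the identity $c(g(x))=(cg)(x)$ gives
\begin{equation}\label{e:push}
Fg\subset F'\quad\Longrightarrow\quad g(U[F'])\subset U[F].
\end{equation}
If $g$ carries $a$ to $b$, then $F'\coloneqq F_ag\cup\{1\}$ belongs to $\FF(b)$. Hence
\[
L_b\subset a\bigl(g(U[F'])\bigr)U\subset a(U[F_a])U=L_a.
\]

\smallskip
\emph{Step 3: there is a finite set $\Delta\subset\Gamma\setminus\{1\}$ such that for every $b\neq1$, some $a\in\Delta$ satisfies $a\sqsubseteq b$ and $L_a=L_b$.}
Otherwise we can choose recursively $b_0,b_1,\ldots\neq1$ such that no pair $i<j$ satisfies both $b_i\sqsubseteq b_j$ and $L_{b_i}=L_{b_j}$. After passing to a subsequence, some $g_n$ carries $b_n$ to $b_{n+1}$ for each $n$. By Step~2, the sets $L_{b_n}$ decrease strictly. Define
\[
D_0\coloneqq F_{b_0},\qquad D_{n+1}\coloneqq D_ng_n\cup F_{b_{n+1}},\qquad H_n\coloneqq(g_0\cdots g_{n-1})(U[D_n]).
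\]
By induction, $F_{b_n}\subset D_n\in\FF(b_n)$. By \eqref{e:push}, we have $W\supset H_0\supset H_1\supset\cdots$. Since $b_0g_0\cdots g_{n-1}=b_n$, we find
\[
b_0(H_n)U=b_n(U[D_n])U=L_{b_n},
\]
which contradicts \eqref{e:stab}.

\smallskip
\emph{Step 4: finite subsets of $I$.}
Put $\TT\coloneqq\{F_a\cup\{a\}\colon a\in\Delta\}$, and let $(x_\gamma)_{\gamma\in I}$ satisfy \eqref{e:test}. Say that $y$ \emph{solves} $E\subset I$ if $\gamma(y)\in x_\gamma U$ for all $\gamma\in E$. We show that every finite nonempty $E\subset I$ has a solution, by transfinite induction on $b\coloneqq\max E$.

If $b=1$, take $y=x_1$. Otherwise, choose $a\in\Delta$ and $g$ carrying $a$ to $b$, with $L_a=L_b$. The set
\[
E'\coloneqq(E\setminus\{b\})\cup F_ag\cup\{1\}
\]
belongs to $\FF(b)$, so it has a solution $y$ by induction. For $T=F_a\cup\{a\}$ we have $Tg\subset I$. Let $z$ be given by \eqref{e:test} and put $k\coloneqq g(y)^{-1}z$. For $c\in F_a$, both $(cg)(y)$ and $c(z)$ lie in $x_{cg}U$, so $c(k)\in U$. Thus $k\in U[F_a]$. Since $a(z)\in x_bU$, we obtain from \eqref{e:least} that
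\[
b(y)^{-1}x_b\in b(y)^{-1}a(z)U=a(k)U\subset L_a=L_b\subset b(U[E'])U.
\]
Hence there is $k'\in U[E']$ with $x_b\in b(yk')U$. The point $yk'$ solves $\{b\}$, and it still solves $E'$. Therefore it solves $E$.

\smallskip
\emph{Step 5: conclusion.}
By Step~4, the sets $\{y\colon\gamma(y)\in x_\gamma U\}$, $\gamma\in I$, are left cosets of the groups $U[\{\gamma\}]\in\UU$ and have the finite intersection property. One of them is $x_1U$. By Lemma~\ref{l:compact} they have a common point.
\end{proof}

\section{Noetherian monoid algebras and group shifts}\label{s:markov}

For $f=\sum f_\gamma\gamma\in\F_p[\Gamma]$ and $x\in\F_p^\Gamma$, put $\langle f,x\rangle\coloneqq\sum f_\gamma x(\gamma)$. Taking annihilators gives an inclusion-reversing bijection between the subspaces of $\F_p[\Gamma]$ and the closed subspaces of $\F_p^\Gamma$. Since $\langle f\gamma,x\rangle=\langle f,\gamma\star x\rangle$, right ideals correspond to group subshifts.

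We also need a classical fact, whose proof we recall.

\begin{lemma}\label{l:simple}
Let $K_1,\dots,K_r$ be distinct normal subgroups of a group $H$ with nonabelian simple quotients. Then $H\to\prod_iH/K_i$ is surjective.
\end{lemma}

\begin{proof}
We may assume $r\ge2$. It suffices to show that $\bigcap_{i\neq j}K_i$ maps onto $H/K_j$ for each $j$. Each $K_i$ with $i\ne j$ maps onto $H/K_j$, since $K_i$ and $K_j$ are distinct maximal normal subgroups. As $H/K_j$ is perfect, the iterated commutator of these $K_i$ also maps onto it. This commutator is contained in their intersection.
\end{proof}

\begin{theorem}\label{t:dcc}
Let $\Gamma$ be a monoid such that $\F_p[\Gamma]$ is right Noetherian for every prime $p$. For every finite group $A$, every descending sequence of group subshifts of $A^\Gamma$ stabilizes.
\end{theorem}

\begin{proof}
A descending sequence of subgroups $(\Sigma_n)$ stabilizes as soon as $\varphi(\Sigma_n)$ and $\Sigma_n\cap\Ker\varphi$ both stabilize for some homomorphism $\varphi$. We apply this to continuous equivariant homomorphisms. For these, the images and intersections are again group subshifts, by compactness.

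We argue by induction on $|A|$, the trivial group being clear. If $A$ has a proper nontrivial normal subgroup $N$, use $\varphi\colon A^\Gamma\to(A/N)^\Gamma$. If $A=\Z/p\Z$, use the duality above. It remains to treat a nonabelian simple group $A$.

The monoid $\Gamma$ satisfies the ascending chain condition on right ideals, that is, on possibly empty subsets $J$ with $J\Gamma\subset J$. Indeed, $J$ is determined by its span, a right ideal of $\F_2[\Gamma]$. Likewise $\Gamma$ satisfies the ascending chain condition on equivalence relations $\sim$ that are stable under right multiplication. Indeed, $\sim$ is determined by the right ideal spanned by the differences $\gamma-\gamma'$ with $\gamma\sim\gamma'$.

Suppose that the conclusion fails for $A$. Choose a right ideal $J\subset\Gamma$ which is maximal subject to the following condition: there is a strictly descending sequence $(\Sigma_n)_{n\geq0}$ of group subshifts of $A^\Gamma$ whose elements are all equal to $1$ on $J$. Fix such a sequence.

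We claim that evaluation at $\gamma$ maps $\Sigma_n$ onto $A$ for all $n$ and all $\gamma\notin J$. Suppose instead that it maps some $\Sigma_m$ into a proper subgroup $A'$. Consider the equivariant homomorphism $\varphi(x)(g)\coloneqq x(\gamma g)=(g\star x)(\gamma)$. For $n\ge m$ we have $\varphi(\Sigma_n)\subset(A')^\Gamma$, so the images stabilize by induction. The elements of $\Sigma_n\cap\Ker\varphi$ equal $1$ on $J\cup\gamma\Gamma$, so these intersections stabilize by maximality of $J$. Then $(\Sigma_n)$ stabilizes. This contradiction proves the claim.

Let $K_{n,\gamma}\coloneqq\{x\in\Sigma_n\colon x(\gamma)=1\}$, and write $\gamma\sim_n\gamma'$ if $K_{n,\gamma}=K_{n,\gamma'}$. By invariance of $\Sigma_n$, this relation is stable under right multiplication. Since $\Sigma_{n+1}\subset\Sigma_n$, the relations $\sim_n$ increase with $n$. Hence they are constant for $n\ge n_0$, say.

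Let $E\subset\Gamma$ be finite. The claim and Lemma~\ref{l:simple} give $|(\Sigma_n)_E|=|A|^r$, where $r$ is the number of $\sim_n$-classes meeting $E\setminus J$. Thus $(\Sigma_n)_E=(\Sigma_{n_0})_E$ for all $n\geq n_0$ and all finite $E$. As the $\Sigma_n$ are closed, $\Sigma_n=\Sigma_{n_0}$ for $n\geq n_0$, a contradiction.
\end{proof}

\section{Main results}\label{s:main}

\begin{theorem}\label{t:main}
Every locally Artinian action of a finitely generated Dickson monoid has the shadowing property.
\end{theorem}

\begin{proof}
Let $S$ be a finite generating set of the monoid $\Gamma$ and let $U$ be an open subgroup. After shrinking $U$, we may assume that $U\in\UU$ and $U\subset W$. Let $\TT$ be given by Proposition~\ref{p:windows}. Choose $k$ such that every $T\in\TT$ lies in $S^{(k)}$, and put $V\coloneqq U[S^{(k)}]$. By Lemma~\ref{l:local}, every $(S,V)$-pseudo-orbit $(x_\gamma)$ satisfies \eqref{e:test} with $I=\Gamma$ and $z=x_g$. It is therefore $U$-shadowed.
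\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:intro}]
Combine Theorem~\ref{t:main} with Propositions~\ref{p:examples} and~\ref{p:dickson}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lipschitz}]
Let $K_n\coloneqq\{x\in\Sigma\colon x\vert_{B_n}=1\}$. Since cellular automata commute with shifts, $G\times\Gamma$ acts on $\Sigma$ by $(g,\gamma)(x)\coloneqq g\star\gamma(x)$. By Proposition~\ref{p:examples}(iv) and its proof, this action is locally Artinian with $W=\Sigma$ and $K_0\in\UU$.

Give $G$ a Dickson order in which the balls are initial segments (Proposition~\ref{p:dickson}). Order $G\times\Gamma$ by Lemma~\ref{l:extension} with $Q=G$. Then $B_n\times\Gamma$ is an initial segment for every $n$. Apply Proposition~\ref{p:windows} to $G\times\Gamma$ and $U=K_0$, and choose $k$ such that every $T\in\TT$ lies in $G\times S^{(k)}$. Choose $\rho$ such that $B_\rho$ contains a memory set of each $s\in S$. Put $C\coloneqq k\rho$. This number does not depend on $n$.

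Let $(x_\gamma)$ be as in the statement, that is, an $(S,K_{n+C})$-pseudo-orbit. Since $s(K_{m+\rho})\subset K_m$ for all $s\in S$ and $m\in\N$, we have $K_{n+C}\subset K_n[S^{(k)}]$. Lemma~\ref{l:local} gives
\begin{equation}\label{e:margin}
c(x_\gamma)\vert_{B_n}=x_{c\gamma}\vert_{B_n}\qquad(c\in S^{(k)},\ \gamma\in\Gamma).
\end{equation}

Consider the family $\xi_{(g,\gamma)}\coloneqq g\star x_\gamma$ indexed by $I\coloneqq B_n\times\Gamma$. Suppose that $T\in\TT$ and $T\cdot(g,\gamma)\subset I$, and put $z\coloneqq g\star x_\gamma$. For $(h,c)\in T$ we have $hg\in B_n$, so \eqref{e:margin} yields
\[
\bigl((h,c)(z)\bigr)(1_G)=c(x_\gamma)(hg)=x_{c\gamma}(hg)=\xi_{(hg,c\gamma)}(1_G).
\]
This is condition \eqref{e:test} for $U=K_0$. Hence there is $y\in\Sigma$ such that $g\star\gamma(y)$ and $g\star x_\gamma$ agree at $1_G$ for all $(g,\gamma)\in I$. In other words, $\gamma(y)\vert_{B_n}=x_\gamma\vert_{B_n}$ for all $\gamma\in\Gamma$.
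\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
Fix a finite generating set $S$ of $\Gamma$. The implication (a)$\implies$(b) is immediate.

\smallskip
(b)$\implies$(d). Let $\mathfrak a$ be a right ideal of $\F_p[\Gamma]$ and let $Y\coloneqq\mathfrak a^\perp\subset\F_p^\Gamma$. The diagonal shift action of $\Gamma$ on $X\coloneqq\F_p^\Gamma\times Y$ is faithful. We first realize it by cellular automata. It commutes with the continuous linear self-maps of $X$ given by
\[
\psi(u,v)\coloneqq(v,0),\qquad\lambda_h(u,v)\coloneqq\bigl(\gamma\mapsto u(h\gamma),\,0\bigr)\quad(h\in\Gamma).
\]
Let $G$ be the countable monoid that these maps generate under composition. Put $\epsilon(u,v)\coloneqq u(1)$ and define $\Phi\colon X\to\F_p^G$ by $\Phi(\xi)(g)\coloneqq\epsilon(g(\xi))$. This map is continuous, linear and $G$-equivariant. It is injective, because $\Phi(u,v)$ takes the value $u(h)$ at $\lambda_h$ and the value $v(h)$ at $\lambda_h\psi$. By compactness, $\Phi$ identifies $X$ with a group subshift $\Sigma\subset\F_p^G$.

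Each element of $\Gamma$ acts on $\Sigma$ by a continuous linear $G$-equivariant map $\tau$. The linear form $x\mapsto\tau(x)(1_G)$ depends on a finite set $M$ of coordinates, so it is given by a linear form $\mu$ on $\F_p^M$. By equivariance, $\tau(x)(g)=\mu((g\star x)\vert_M)$. Thus $\tau$ is the restriction of a linear cellular automaton of $\F_p^G$. By (b), the action on $X$ has the shadowing property. So does the action on the direct factor $Y$.

We now use Walters' argument. There is a finite set $D\subset\Gamma$ containing $1$ such that every pseudo-orbit in $Y$ whose errors vanish on $D$ is shadowed at the coordinate $1$. Put $D'\coloneqq D\cup DS$. Let $\mathfrak b\subset\mathfrak a$ be the right ideal generated by the finite set of elements of $\mathfrak a$ supported in $D'$. These elements form the annihilator of $Y_{D'}$. Consequently, if $w\in\mathfrak b^\perp$, then for each $\gamma\in\Gamma$ some $v_\gamma\in Y$ agrees with $\gamma\star w$ on $D'$. For $s\in S$ and $d\in D$ we have
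\[
(s\star v_\gamma)(d)=w(ds\gamma)=v_{s\gamma}(d).
\]
So there is $v\in Y$ with $v(\gamma)=v_\gamma(1)=w(\gamma)$ for all $\gamma$, that is, $w\in Y$. Hence $\mathfrak b^\perp=\mathfrak a^\perp$, and $\mathfrak a=\mathfrak b$ is finitely generated.

\smallskip
(d)$\implies$(c). Let $\Sigma\subset A^\Gamma$ be a group subshift and let $(D_n)$ be an increasing exhaustion of $\Gamma$ by finite sets. The group subshifts $\Sigma(A^\Gamma;D_n,\Sigma_{D_n})$ decrease, and their intersection is $\Sigma$ because $\Sigma$ is closed. By Theorem~\ref{t:dcc}, one of them equals $\Sigma$.

\smallskip
(c)$\implies$(a). This is the column factor argument of \cite{kurka,phung-shadow}. Let $U$ be an open normal subgroup of the profinite group $X$; such subgroups form a base. By compactness,
\[
\Lambda\coloneqq\{(\gamma(x)U)_{\gamma\in\Gamma}\colon x\in X\}
\]
is a group subshift of $(X/U)^\Gamma$. By (c), $\Lambda=\Sigma((X/U)^\Gamma;D,\Lambda_D)$ for a finite set $D$, which lies in some $S^{(k)}$. Let $(x_\gamma)$ be an $(S,U[S^{(k)}])$-pseudo-orbit and put $w(\gamma)\coloneqq x_\gamma U$. Lemma~\ref{l:local} gives $(\gamma\star w)\vert_D=(c(x_\gamma)U)_{c\in D}\in\Lambda_D$ for all $\gamma$. Thus $w\in\Lambda$, which means that $(x_\gamma)$ is $U$-shadowed.
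\end{proof}

\begin{corollary}\label{c:sharp}
Let $\Gamma$ be a finitely generated group which is linear over a field or elementary amenable. Each of the conclusions \textup{(i)}, \textup{(ii)}, \textup{(iii)} of Corollary~\ref{c:intro} holds for $\Gamma$ if and only if $\Gamma$ is polycyclic-by-finite.
\end{corollary}

\begin{proof}
Sufficiency is Corollary~\ref{c:intro}. Conversely, each conclusion implies condition (b) of Theorem~\ref{t:char}, and hence condition (c). Salo \cite[Theorem~1]{salo} proved that a group satisfying (c) is virtually polycyclic, provided that each of its finitely generated subgroups is elementary amenable or contains a free group of rank two. This proviso holds for elementary amenable groups, and for linear groups by the Tits alternative.
\end{proof}

\section{Counter-examples}\label{s:counter}

The first example shows that Corollary~\ref{c:intro} does not extend to all finitely generated submonoids of polycyclic groups.

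\begin{example}
Let $a,b$ be the standard generators of the discrete Heisenberg group and let $\Gamma$ be the submonoid they generate. Suppose that $a^mb=a^nbw$ with $m>n$ and $w\in\Gamma$. Abelianizing shows that $w=a^{m-n}$. Then $a^{m-n}$ commutes with $b$, which is false. So the right ideals $\bigcup_{n\le N}a^nb\Gamma$ increase strictly with $N$, and $\F_2[\Gamma]$ is not right Noetherian. By Theorem~\ref{t:char}, some faithful action of $\Gamma$ by group cellular automata over a finite alphabet fails to have the shadowing property. In contrast, adjoining $[a,b]^{\pm1}$ to $\Gamma$ gives an extension of $\N^2$ by $\Z$ as in Lemma~\ref{l:extension}, and Theorem~\ref{t:main} applies to that monoid.
\end{example}

Next, the chain condition (A2) cannot be omitted from Theorem~\ref{t:main}, even for one cellular automaton.

\begin{example}
On the group $\Z^\N$, let $\tau(x)(n)\coloneqq2x(n+1)$. Given $N\in\N$, let $x_0=0$, let $x_1$ be the indicator function of $\{N\}$, and put $x_{j+1}\coloneqq\tau(x_j)$ for $j\ge1$. The only error of this pseudo-orbit is at the site $N$, so it is arbitrarily small. We have $x_{N+1}(0)=2^N$, whereas $\tau^{N+1}(y)(0)\in2^{N+1}\Z$ for every $y$. Thus no point shadows it at the site $0$.
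\end{example}

Finally, Theorem~\ref{t:lipschitz} fails for some finitely generated solvable universes, although shadowing itself holds by Corollary~\ref{c:intro}.

\begin{example}
Let $G=\langle a,t\mid tat^{-1}=a^{26}\rangle$ with generators $a^{\pm1},t^{\pm1}$, so that $|B_r|\le5^r$. On $\F_2^G$, consider the linear cellular automaton $\tau(x)(g)\coloneqq x(ag)$. Given $C\in\N$, choose $n$ such that $N\coloneqq26^n>5^{2n+1+C}$. Then $a^N=t^nat^{-n}\in B_{2n+1}$, and by counting there is $0\le i<N$ with $a^i\notin B_{2n+1+C}$.

Let $x_j$ be the indicator function of $\{a^{N-j}\}$ for $0\le j<N-i$, and let $x_j=0$ for $j\ge N-i$. The only error is at the site $a^i$, so $\tau(x_j)$ and $x_{j+1}$ agree on $B_{2n+1+C}$ for all $j$. A point $y$ shadowing $(x_j)$ on $B_{2n+1}$ would satisfy
\[
1=x_0(a^N)=y(a^N)=\tau^N(y)(1_G)=x_N(1_G)=0.
\]
Hence no constant $C$ has the property stated in Theorem~\ref{t:lipschitz}.
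\end{example}

\begin{thebibliography}{99}

\bibitem{anosov} D.~V. Anosov, \emph{Geodesic flows on closed Riemannian manifolds of negative curvature}, Trudy Mat. Inst. Steklov 90 (1967).

\bibitem{aoki} N. Aoki, \emph{The splitting of zero-dimensional automorphisms and its application}, Colloq. Math. 49 (1985), 161--173.

\bibitem{aschenbrenner-hillar} M. Aschenbrenner and C.~J. Hillar, \emph{Finite generation of symmetric ideals}, Trans. Amer. Math. Soc. 359 (2007), 5171--5192.

\bibitem{bowen} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{ccp} T. Ceccherini-Silberstein, M. Coornaert and X.~K. Phung, \emph{On linear shifts of finite type and their endomorphisms}, J. Pure Appl. Algebra 226 (2022); arXiv:2011.14191.

\bibitem{chung-lee} N.-P. Chung and K. Lee, \emph{Topological stability and pseudo-orbit tracing property of group actions}, Proc. Amer. Math. Soc. 146 (2018), 1047--1057.

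\bibitem{cohen} D.~E. Cohen, \emph{On the laws of a metabelian variety}, J. Algebra 5 (1967), 267--273.

\bibitem{dong} R. Dong, \emph{Standard bases for shift-stable groups and Subgroup Membership in wreath products}, arXiv:2608.24620.

\bibitem{kitchens} B. Kitchens, \emph{Expansive dynamics on zero-dimensional groups}, Ergodic Theory Dynam. Systems 7 (1987), 249--261.

\bibitem{kitchens-schmidt} B. Kitchens and K. Schmidt, \emph{Automorphisms of compact groups}, Ergodic Theory Dynam. Systems 9 (1989), 691--735.

\bibitem{kurka} P. K\r{u}rka, \emph{Languages, equicontinuity and attractors in cellular automata}, Ergodic Theory Dynam. Systems 17 (1997), 417--433.

\bibitem{peng} D. Peng, \emph{Shadowing and hyperbolicity for endomorphisms of locally compact groups}, arXiv:2606.27647.

\bibitem{phung-shadow} X.~K. Phung, \emph{Shadowing for families of endomorphisms of generalized group shifts}, Discrete Contin. Dyn. Syst. 42 (2022), 285--299; numbering as in arXiv:2011.01524.

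\bibitem{phung-finite} X.~K. Phung, \emph{On dynamical finiteness properties of algebraic group shifts}, Israel J. Math. 252 (2022); arXiv:2010.04035.

\bibitem{phung-nuca} X.~K. Phung, \emph{On linear non-uniform cellular automata: duality and dynamics}, arXiv:2208.13069.

\bibitem{reinert} B. Reinert, \emph{On Gr\"obner bases in monoid and group rings}, dissertation, Universit\"at Kaiserslautern, 1995; arXiv:0903.5044.

\bibitem{salo} V. Salo, \emph{When are group shifts of finite type?}, arXiv:1807.01951.

\bibitem{sam-snowden} S.~V. Sam and A. Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. 30 (2017), 159--203.

\bibitem{schmidt} K. Schmidt, \emph{Dynamical systems of algebraic origin}, Progress in Mathematics 128, Birkh\"auser, 1995.

\bibitem{walters} P. Walters, \emph{On the pseudo orbit tracing property and its relationship to stability}, in Lecture Notes in Math. 668, Springer, 1978, 231--244.

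\end{thebibliography}
\end{document}
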